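\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Slr}{\mathfrak{sl}_{r+1}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\qbin}[2]{\genfrac[]{0pt}{}{#1}{#2}}

\title{Symmetric coinvariant algebras and local Weyl modules\\ at surface double points of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwabara computed the symmetric coinvariant algebra $A^{\otimes n}_{S_n}$ of the plane curve $xy=0$ as an $S_n$-module. We solve the same problem for the surfaces $xy=0$ and $xy=z^m$ $(m\geq2)$ in $\C^3$. In every case the answer is $(\C^n)^{\otimes n}$ twisted by the sign. For $xy=0$ we find the trigraded character, whose part of degree zero in $z$ refines Kuwabara's theorem.

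It follows that the local Weyl module of highest weight $n\omega_1$ at these points is $\wedge^n(\C^{r+1}\otimes\C^n)$. The method also proves Haiman's conjecture that the determinant occurs $\binom{2n}{n}$ times in the diagonal coinvariants of type $B_n$.
\end{abstract}

\section{Introduction}

The quotient of $\C[z_1,\dots,z_n]$ by the symmetric polynomials without constant term carries the regular representation of $S_n$ (\cite{Chev}). With two sets of variables one obtains the diagonal coinvariant algebra $D_n$. Haiman proved that $D_n$ is the permutation module on parking functions, tensored with the sign representation $L_{(1^n)}$ (\cite{H2}).

Both algebras are cases of a construction of Feigin and Loktev \cite{FL}. Let $A$ be the coordinate ring of an affine variety $M$ with a marked point $0$. Its symmetric coinvariant algebra is
\[
 A^{\otimes n}_{S_n}=A^{\otimes n}/\langle (A^{\otimes n})^{S_n}_+\rangle,
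\]
where $(A^{\otimes n})^{S_n}_+$ consists of the invariants that vanish at $(0,\dots,0)$. Through Schur--Weyl duality it determines the local Weyl module $W_M(\{0\}_{n\omega_1})$ of the Lie algebra $\Slr\otimes A$.

The theorems of Chevalley and Haiman cover smooth points of curves and surfaces. For the double point $A=\C[x,y]/(xy)$, Kuwabara \cite{Ku} proved
\begin{equation}\label{eq:ku}
 A^{\otimes n}_{S_n}\simeq \C[S_n]\oplus(n-1)\Ind_{S_2}^{S_n}L_{(1,1)}.
\end{equation}
Later work on singular points gave lower bounds. Loktev \cite{Lo} obtained one for $\C[x,y]/(x^l)$. Guay, Hernandez and Loktev \cite{GHL} raised the problem for Kleinian singularities, and in type A they derived a lower bound from Vale's extension \cite{Va} of a theorem of Gordon \cite{Go}. We know of no singular surface for which the answer had been found for all $n$.

We treat the surfaces with coordinate rings
\[
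 A(m)=\C[x,y,z]/(xy-z^m)\quad(2\leq m<\infty),\qquad
 A(\infty)=\C[x,y,z]/(xy),
\]
marked at the origin, and we write $R_n(m)=A(m)^{\otimes n}_{S_n}$. Our main results are the next two theorems.

\begin{theorem}\label{thm:main}
For $n\geq1$ and $2\leq m\leq\infty$, there is an isomorphism of $S_n$-modules
\[
 R_n(m)\simeq(\C^n)^{\otimes n}\otimes L_{(1^n)},
\]
where $S_n$ permutes the tensor factors. In particular $\dim R_n(m)=n^n$.
\end{theorem}

The algebra $R_n(\infty)$ is graded by the degrees in $x$, $y$, $z$, which we record by $t$, $u$, $q$ respectively. Take variables $\xi_0,\dots,\xi_{N-1}$, and put $\xi_{b+rN}=t^r\xi_b$ and $\xi_{b-rN}=u^r\xi_b$ for $0\leq b<N$ and $r\geq1$.

\begin{theorem}\label{thm:graded}
The trigraded Frobenius series of $R_n(\infty)$ in the variables $\xi_0,\dots,\xi_{N-1}$ is
\begin{multline}\label{eq:char}
 \sum_{(k_p)}\ \prod_{p\in\Z}\xi_p^{k_p}\cdot
 \qbin{k_0+\dots+k_{N-1}}{k_0,\dots,k_{N-1}}
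 \prod_{p\geq N}\qbin{k_p+k_{p-1}+\dots+k_{p-N+1}-1}{k_p}\\
 \times\prod_{p<0}\qbin{k_p+k_{p+1}+\dots+k_{p+N-1}-1}{k_p}.
\end{multline}
The sum runs over families $(k_p)_{p\in\Z}$ of nonnegative integers with sum $n$, and the brackets are $q$-multinomial and $q$-binomial coefficients.
\end{theorem}

Kuwabara's algebra is the part of $R_n(\infty)$ of degree zero in $z$. So \eqref{eq:ku} is the case $q=0$, $t=u=1$ of Theorem~\ref{thm:graded}; see Corollary~\ref{cor:node}. The part of degree zero in $y$ is $D_n$, whose Hilbert series is an input to our proof.

\begin{proposition}\label{prop:weyl}
Let $M=\operatorname{Spec}A(m)$ with $2\leq m\leq\infty$, and let $V_{r+1}$ be the vector representation of $\Slr$. Then, as an $\Slr$-module,
\[
 W_M(\{0\}_{n\omega_1})\simeq\wedge^n(V_{r+1}\otimes\C^n).
\]
\end{proposition}

For finite $m$, the algebra $R_n(m)$ is the part of the diagonal coinvariant algebra of $G(m,1,n)$ fixed by the diagonal matrices. Already for $G(2,1,n)=B_n$ the dimension of the whole algebra is unknown, and for $n\geq4$ it exceeds Gordon's bound $(2n+1)^n$ (\cite{H1,AG}). Theorem~\ref{thm:main} shows that there is no excess in the fixed part. Our method gives the same conclusion for the determinant character.

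\begin{theorem}\label{thm:B}
The determinant character has multiplicity $\binom{2n}{n}$ in the diagonal coinvariant algebra of the Weyl group of type $B_n$.
\end{theorem}

This is the type $B$ case of a conjecture of Haiman \cite{H3}; see also \cite{St}, and \cite{Ob} for a recent discussion and asymptotic results.

Here is an outline of the proof of Theorem~\ref{thm:main}. There are surjections
\begin{equation}\label{eq:chain}
 R_n(\infty)\twoheadrightarrow\gr R_n(m),\qquad
 R_n(m)\twoheadrightarrow(\C^n)^{\otimes n}\otimes L_{(1^n)}\qquad(2\leq m<\infty),
\end{equation}
so the task is to prove $\dim R_n(\infty)\leq n^n$. We filter $R_n(\infty)$ by the monomials in $x$ and $y$, which are indexed by $a\in\Z^n$. This is a two-sided version of the Garsia--Stanton filtration \cite{GS}, which Carlsson and Oblomkov \cite{CO} analysed for $D_n$. The key point is that certain relations in $D_n$ follow from the invariants of positive degree in $x$ alone. Because $x_iy_i=0$, such relations can be used on the $x$-side and on the $y$-side at the same time. Together they bound the piece indexed by $a$ by a complete intersection $C_a$, and
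\begin{equation}\label{eq:total}
 \sum_{a\in\Z^n}\dim C_a=n^n.
\end{equation}
The count behind \eqref{eq:total} is Sergel's enumeration of labelled square paths \cite{Se}.

Section~\ref{sec:prelim} fixes notation and states the result on $D_n$ that we use. Section~\ref{sec:R} constructs the maps \eqref{eq:chain}. Section~\ref{sec:C} introduces the algebras $C_a$ and proves \eqref{eq:total} and the key relations. Theorems~\ref{thm:main} and~\ref{thm:graded} are proved in Section~\ref{sec:structure}, Proposition~\ref{prop:weyl} in Section~\ref{sec:weyl}, and Theorem~\ref{thm:B} in Section~\ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$, $\C[\bz]=\C[z_1,\dots,z_n]$ and $p_s=\sum_iz_i^s$. The unit vectors of $\Z^n$ are $\varepsilon_1,\dots,\varepsilon_n$. A permutation $\sigma$ is identified with the vector $(\sigma_1,\dots,\sigma_n)\in\Z^n$. For $a\in\Z^n$, let $k(a)$ be the number of zero entries of $a$.

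Put $[d]=(1-q^d)/(1-q)$ and $[k]!=[1]\cdots[k]$. For $d,k\geq0$ put
\[
 \qbin{d+k-1}{k}=\frac{[d][d+1]\cdots[d+k-1]}{[k]!}.
\]
This is $1$ if $k=0$, and $0$ if $d=0<k$.

The Frobenius series of a graded $S_n$-module $L$ in $N$ variables is $\sum_\mu\xi^\mu\Hilb(L^{S_\mu})$. Here $\mu=(\mu_0,\dots,\mu_{N-1})\in\N^N$ has sum $n$, and $S_\mu$ is the Young subgroup preserving consecutive blocks of sizes $\mu_0,\dots,\mu_{N-1}$. For $N\geq n$ the series determines $L$.

We use three standard facts.
\begin{itemize}
\item[(F1)] A finite-dimensional $S_n$-module with an invariant filtration is isomorphic to its associated graded module.
\item[(F2)] If $n$ homogeneous elements of $\C[\bz]$ of positive degrees $d_1,\dots,d_n$ have only the origin as a common zero, the quotient by them has Hilbert series $\prod_i[d_i]$.
\item[(F3)] Let $H\simeq\prod_pS_{k_p}$ be the subgroup of $S_n$ preserving each block of a set partition. Then $\C[\bz]\simeq\C[\bz]^H\otimes L$, where $L$ is a graded copy of the regular representation of $H$ with Hilbert series $\prod_p[k_p]!$ (\cite{Chev}).
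\end{itemize}

Let $D_n$ be the quotient of $\C[x_1,\dots,x_n,z_1,\dots,z_n]$ by the sums $\sum_ix_i^rz_i^s$ with $r+s>0$, graded by the degree in $z$. The following formula was conjectured by Haglund and Loehr \cite{HL}. It follows from Haiman's character formula together with the shuffle theorem of Carlsson and Mellit; see also \cite[(1.1) and Theorem~B]{CO}.

\begin{theorem}[\cite{H2,CM}]\label{thm:HL}
We have
\[
 \Hilb(D_n)=\sum_{a\in\N^n}[k(a)]!\prod_{i:\,a_i>0}
 \bigl[\,\#\{j>i:a_j=a_i\}+\#\{j<i:a_j=a_i-1\}\,\bigr].
\]
\end{theorem}

In the references the sum is indexed by permutations. A nonzero term above corresponds to the permutation whose increasing runs are the level sets of $a$, listed from the highest level down. The factors are then its schedule numbers.

\section{The symmetric coinvariant algebra $R_n(m)$}\label{sec:R}

For every $m$, the monomials $x^rz^s$ $(r,s\geq0)$ and $y^rz^s$ $(r\geq1,\ s\geq0)$ form a basis of $A(m)$. By Weyl's theorem on polarized power sums \cite{Weyl}, we have $R_n(m)=A(m)^{\otimes n}/J_n$, where $J_n$ is generated by
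\begin{equation}\label{eq:gens}
 \sum_{i=1}^nx_i^rz_i^s,\qquad\sum_{i=1}^ny_i^rz_i^s\qquad(r+s>0).
\end{equation}

\begin{lemma}\label{lem:degen}
For finite $m$, the algebra $R_n(m)$ has an invariant filtration such that $\gr R_n(m)$ is a quotient of $R_n(\infty)$.
\end{lemma}

\begin{proof}
Give $A(m)$ the increasing filtration with $\deg x=\deg y=1$ and $\deg z=0$. The basis above shows that $\gr A(m)=A(\infty)$. The leading terms of the elements \eqref{eq:gens} for $A(m)$ are the same elements for $A(\infty)$.
\end{proof}

The next bound is essentially known from \cite{Go,Va,GHL}. We give a direct proof, by a noncommutative deformation of the kind used in \cite{FL2}.

\begin{proposition}\label{prop:lower}
For $2\leq m<\infty$, there is a surjection of $S_n$-modules from $R_n(m)$ onto $(\C^n)^{\otimes n}\otimes L_{(1^n)}$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_n$ be a basis of $\C^n$, and put $v_0=v_{n+1}=0$ and $\pi(s)=s^{m-1}(s-n)$. Define
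\[
 Xv_k=v_{k-1},\qquad Yv_k=\pi(k)v_{k+1},\qquad Zv_k=kv_k.
\]
Since $\pi(0)=\pi(n)=0$, we have
\[
 XY=\pi(Z),\quad YX=\pi(Z-1),\quad[Z,X]=-X,\quad[Z,Y]=Y.
\]
Since $\pi(k)\neq0$ for $0<k<n$, these operators generate $\operatorname{End}(\C^n)$. Hence their copies $X_i,Y_i,Z_i$ in the $n$ tensor factors generate $(\C^n)^{\otimes n}$ from the vector $\Delta=v_1\wedge\dots\wedge v_n$.

Filter $(\C^n)^{\otimes n}$ by giving $\Delta$ degree $0$, the $X_i$ and $Y_i$ degree $m$, and the $Z_i$ degree $2$. By the relations above, the associated graded space is an $A(m)^{\otimes n}$-module generated by $\Delta$. For any operator $T$ on $\C^n$ we have $\sum_iT_i\Delta=\operatorname{tr}(T)\Delta$, which has degree $0$. So the elements \eqref{eq:gens} annihilate the graded module. As $\Delta$ is alternating, (F1) gives the claim.
\end{proof}

\section{The auxiliary algebras $C_a$}\label{sec:C}

Fix real numbers $c_1,\dots,c_n$ in $(-\frac12,\frac12)$ such that $1,c_1,\dots,c_n$ are linearly independent over $\mathbb Q$. For $a\in\Z^n$, call $h_i=a_i+c_i$ the height of the index $i$, and put $E(a)=\sum_ih_i^2$. Write $b\prec a$ if $E(b)<E(a)$. This is a total order on $\Z^n$ in which every element has finitely many predecessors.

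For each $i$ with $a_i\neq0$ we define two sets of indices:
\[
\begin{array}{lll}
 K_i=\{j:h_j\geq h_i\},&N_i=\{j:h_i-1<h_j<h_i\}&\text{if }a_i>0,\\[2pt]
 K_i=\{j:h_j\leq h_i\},&N_i=\{j:h_i<h_j<h_i+1\}&\text{if }a_i<0.
\end{array}
\]
Replacing $(a,c)$ by $(-a,-c)$ exchanges the two cases and preserves $E$. Note that
\begin{equation}\label{eq:signs}
 \text{if $a_i>0$, then $a_j>0$ for $j\in K_i$ and $a_j\geq0$ for $j\in N_i$.}
\end{equation}

\begin{definition}
For $a_i\neq0$, put $w_i=\#N_i$ and
\[
 \phi_i(s)=\prod_{l\in N_i}(s-z_l),\qquad g_{a,i}=\sum_{j\in K_i}\phi_i(z_j).
\]
Let $I_a\subset\C[\bz]$ be the ideal generated by the $g_{a,i}$ and by $p_1,\dots,p_{k(a)}$, and let $C_a=\C[\bz]/I_a$.
\end{definition}

The polynomial $g_{a,i}$ is homogeneous of degree $w_i$. It is a variant of the relations for regular nilpotent Hessenberg varieties in \cite{AHHM}. The link between these varieties and $D_n$ was found in \cite{CO}.

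\begin{lemma}\label{lem:multiples}
Let $a_i\neq0$, and let $\psi\in\C[\bz][s]$ be divisible by $\phi_i$. Then $\sum_{j\in K_i}\psi(z_j)$ lies in the ideal generated by the $g_{a,j}$ with $j\in K_i$.
\end{lemma}

\begin{proof}
We may assume $a_i>0$, and we use induction on $\#K_i$. After subtracting a $\C[\bz]$-multiple of $\phi_i$, we may assume that $(s-z_i)\phi_i$ divides $\psi$. Then the term $j=i$ vanishes, which settles the case $K_i=\{i\}$. Otherwise let $i'$ be the index of the next larger height. We have $K_{i'}=K_i\setminus\{i\}$ and $N_{i'}\subset N_i\cup\{i\}$. So $\phi_{i'}$ divides $\psi$, and the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:ci}
We have $\Hilb(C_a)=[k(a)]!\prod_{a_i\neq0}[w_i]$.
\end{proposition}

\begin{proof}
If some $w_i$ is zero, then $g_{a,i}$ is a nonzero constant and both sides vanish. Otherwise, by (F2), it suffices to show that every common zero $\bz\in\C^n$ of the generators is $0$.

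Suppose that $a$ has a positive entry, and let $i$ have the least height among the indices with $a_i>0$. Then $K_i=\{j:a_j>0\}$ and $N_i\subset\{l:a_l=0\}$. Lemma~\ref{lem:multiples} gives $\sum_{j\in K_i}\phi_i(z_j)\chi(z_j)=0$ for all $\chi\in\C[s]$. Choose $\chi$ to be $1$ at one of the values $z_j$ and $0$ at the other values. This yields $\phi_i(z_j)=0$ for each $j\in K_i$. Thus every $z_j$ with $a_j>0$ equals some $z_l$ with $a_l=0$. The same holds for $a_j<0$.

The coordinates therefore take at most $k(a)$ distinct values. By the Vandermonde determinant, the equations $p_1=\dots=p_{k(a)}=0$ leave no room for a nonzero value.
\end{proof}

We now compare $C_a$ with the functions on a finite set, in the manner of \cite{GP}. Let $\Omega=\{1,\dots,n\}^n$. Let $P_a$ be the set of $\sigma\in S_n$ such that $\sigma-a\in\Omega$ and
\begin{equation}\label{eq:step}
 h_j<h_l+1\quad\text{whenever }\sigma_j=\sigma_l+1.
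\end{equation}
The next lemma is the insertion argument of \cite{HL} and \cite[Section~2]{Se}, in our notation.

\begin{lemma}\label{lem:count}
The map $(a,\sigma)\mapsto\sigma-a$ is a bijection from $\bigsqcup_{a\in\Z^n}P_a$ to $\Omega$, and $\#P_a=\dim C_a$. In particular \eqref{eq:total} holds.
\end{lemma}

\begin{proof}
Put $f=\sigma-a$. Condition \eqref{eq:step} says that $\sigma$ ranks the distinct numbers $f_j-c_j$ in increasing order. So each $f\in\Omega$ comes from exactly one pair $(a,\sigma)$.

Encode $\sigma$ by the word that has the letter $j$ in position $\sigma_j$. Under \eqref{eq:step} the integers $f_j$ increase weakly along the word. The condition $f\in\Omega$ then means that $a_j\leq0$ for the first letter and $a_j\geq0$ for the last letter.

We show $\#P_a=k(a)!\prod w_i$ by induction on the number of nonzero entries. For $a=0$ all words are allowed. Otherwise we may assume that $a$ has a positive entry, by reversing the words and changing the signs of $a$ and $c$. Let $i$ be the index of greatest height. In an allowed word $i$ is not first, and the letter before it lies in $N_i$. By the maximality of $h_i$ and by \eqref{eq:signs}, deleting $i$ leaves an allowed word on the other letters. Conversely, inserting $i$ into such a word directly after any element of $N_i$ gives an allowed word. Deleting $i$ changes neither $k(a)$ nor the other $w_j$, so the formula follows. Now apply Proposition~\ref{prop:ci}.
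\end{proof}

\begin{lemma}\label{lem:lift}
Let $a\in\N^n$. Each of the generators of $I_a$ can be changed by terms of lower degree so that it vanishes on $P_a$.
\end{lemma}

\begin{proof}
For $p_s$, subtract the constant $p_s(1,\dots,n)$. For $g_{a,i}$, consider
\[
 \Phi(s)=\phi_i(s)\prod_{j\in K_i}\frac{s-z_j}{s-z_j+1}
 =\phi_i(s)\prod_{j\in K_i}\Bigl(1-\frac1{s-z_j+1}\Bigr).
\]
Let $-\tilde g_{a,i}\in\C[\bz]$ be the coefficient of $s^{-1}$ in the expansion of $\Phi$ at infinity. When the last product is multiplied out, a term with $d\geq1$ fractions contributes a polynomial of degree at most $w_i-d+1$. The terms with $d=1$ contribute $-\sum_{j\in K_i}\phi_i(z_j-1)$. So $\tilde g_{a,i}-g_{a,i}$ has degree less than $w_i$.

Let $\sigma\in P_a$ and $j\in K_i$. Since $a_j>0$, we have $\sigma_j-1=\sigma_l$ for some $l$. By \eqref{eq:step}, $h_l>h_j-1\geq h_i-1$, and so $l\in K_i\cup N_i$. Different $j$ give different $l$. Hence at $\bz=\sigma$ the denominator of $\Phi$ divides the numerator, and $\tilde g_{a,i}(\sigma)=0$.
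\end{proof}

Let $B_a$ be a set of monomials forming a basis of $C_a$. For $a\in\N^n$, Lemma~\ref{lem:lift} and induction on the degree show that $B_a$ spans the functions on $P_a$. By Lemma~\ref{lem:count} it is a basis of that space.

The following statement is close to \cite[Theorem~B]{CO}. We need our particular order and generators, so we deduce it from Theorem~\ref{thm:HL}. The map $\rho$ in the proof is a form of the parking function deformation of \cite{FL2,Lo}.

\begin{lemma}\label{lem:inD}
Let $a\in\N^n$ and $a_i>0$. In $D_n$, the element $x^ag_{a,i}$ lies in $\sum_{b\in\N^n,\,b\prec a}x^b\,\C[\bz]$.
\end{lemma}

\begin{proof}
Take a vector space with basis $v_f$ $(f\in\Omega)$, and put $v_f=0$ for $f\in\Z^n\setminus\Omega$. Define a linear map $\rho$ on the polynomial ring by
\[
 \rho(x^bg)=\sum_{\sigma\in S_n}\sgn(\sigma)\,g(\sigma)\,v_{\sigma-b}
 \qquad(b\in\N^n,\ g\in\C[\bz]).
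\]
Let $U$ be its image. Let $U_d\subset U$ be the image of the polynomials of degree at most $d$ in $z$.

\emph{Step 1: $\rho$ induces a surjection $D_n\to\gr U$.}
Clearly $\rho$ kills $x^bg\cdot(p_s-p_s(1,\dots,n))$. For $r\geq1$ it also kills $\sum_jx^bx_j^rz_j^s\,g(\bz-r\varepsilon_j)$. Indeed, the image of this element is
\[
 \sum_{j,\sigma}\sgn(\sigma)\,\sigma_j^s\,g(\sigma-r\varepsilon_j)\,v_{\sigma-r\varepsilon_j-b}.
\]
The terms with $\sigma_j\leq r$ are zero. In any other term $\sigma_j-r=\sigma_l$ for some $l$. That term cancels against the term $(l,\sigma')$, where $\sigma'$ is $\sigma$ with the entries $j$ and $l$ exchanged. For homogeneous $g$, the components of top $z$-degree of these elements of $\ker\rho$ are the products $x^bg\sum_jx_j^rz_j^s$. They span the ideal defining $D_n$.

\emph{Step 2: a triangular basis of $U$.}
For $b\in\N^n$, let $U_{\prec b}$ be the span of the vectors $v_{\sigma-b'}$ with $b'\in\N^n$, $b'\prec b$ and $\sigma\in P_{b'}$. Suppose that $\sigma-b\in\Omega$ but $\sigma\notin P_b$. Then there are $j,l$ with $\sigma_j=\sigma_l+1$ and $h_j>h_l+1$, the heights being those of $b$. In particular $b_j\geq1$. Add $\varepsilon_l-\varepsilon_j$ to both $\sigma$ and $b$. The result is again a pair in $S_n\times\N^n$ with the same difference, and $E(b)$ has dropped by $2(h_j-h_l-1)>0$. Repeating this, we find $v_{\sigma-b}\in U_{\prec b}$. Therefore
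\begin{equation}\label{eq:tri}
 \rho(x^bg)\equiv\sum_{\sigma\in P_b}\sgn(\sigma)\,g(\sigma)\,v_{\sigma-b}\pmod{U_{\prec b}}.
\end{equation}
It follows that the vectors $\rho(x^bg)$ with $b\in\N^n$ and $g\in B_b$ form a basis of $U$. Those with $b\prec a$ form a basis of $U_{\prec a}$.

\emph{Step 3: the basis is compatible with the filtration.}
If $c_1>\dots>c_n$, the numbers in brackets in Theorem~\ref{thm:HL} are the $w_i$. Any other order of the $c_j$ reduces to this one by renumbering. Thus $\Hilb(D_n)=\sum_{b\in\N^n}\Hilb(C_b)$. Let $\nu_d$ be the number of basis vectors $\rho(x^bg)$ with $\deg g\leq d$. By Steps 1 and 2,
\[
 \nu_d\leq\dim U_d\leq\dim(D_n)_{\leq d}=\nu_d.
\]
So these $\nu_d$ vectors span $U_d$, and $D_n\to\gr U$ is an isomorphism.

By Lemma~\ref{lem:lift} and \eqref{eq:tri}, the vector $\rho(x^a\tilde g_{a,i})$ lies in $U_{\prec a}\cap U_{w_i}$. It is therefore a combination of basis vectors $\rho(x^bg)$ with $b\prec a$ and $\deg g\leq w_i$. Reading this relation in $U_{w_i}/U_{w_i-1}$ proves the lemma.
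\end{proof}

We come to the key point: the invariants $p_s$ are not needed for this relation. Let $J_n^+$ be the ideal of $\C[x_1,\dots,x_n,z_1,\dots,z_n]$ generated by the sums $\sum_jx_j^rz_j^s$ with $r\geq1$ and $s\geq0$.

\begin{proposition}\label{prop:key}
Let $a\in\N^n$ and $a_i>0$. Then
\[
 x^ag_{a,i}\in J_n^++\sum_{b\in\N^n,\ b\prec a}x^b\,\C[\bz].
\]
\end{proposition}

\begin{proof}
Add $n$ new indices $j=n+1,\dots,2n$ with $a_j=0$. Choose their numbers $c_j>-\frac12$ smaller than $c_1,\dots,c_n$, keeping the linear independence. A new index has $h_j<c_i\leq h_i-1$, so $K_i$, $N_i$ and $g_{a,i}$ do not change. Lemma~\ref{lem:inD} for $2n$ indices gives a polynomial identity
\[
 x^ag_{a,i}=\sum_{b\prec a}x^bG_b+\sum_{r+s>0}Q_{r,s}\sum_{j=1}^{2n}x_j^rz_j^s,
 \qquad G_b\in\C[z_1,\dots,z_{2n}].
\]
We may assume that it is homogeneous in $z$ of degree $w_i\leq n$, so that only $s\leq n$ occurs.

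Set $x_j=0$ for $j>n$. The surviving exponents $b$ lie in $\N^n$ and satisfy $b\prec a$ there. Next, average over the permutations of $\bz'=(z_{n+1},\dots,z_{2n})$. This does not affect the left side or the power sums, and it makes the $G_b$ and $Q_{r,s}$ symmetric in $\bz'$. They are then polynomials in the old variables and in the algebraically independent elements $p_1(\bz'),\dots,p_n(\bz')$. Substitute $-p_s(\bz)$ for $p_s(\bz')$. The terms with $r=0$ disappear, and what remains is the assertion.
\end{proof}

\section{The structure of $R_n(m)$}\label{sec:structure}

In this section $R=R_n(\infty)$. For $a\in\Z^n$ put
\[
 X^a=\prod_{a_j>0}x_j^{a_j}\prod_{a_j<0}y_j^{-a_j}.
\]
These monomials form a basis of $A(\infty)^{\otimes n}$ over $\C[\bz]$. Let $F_a$ and $F_{\prec a}$ be the $\C[\bz]$-submodules of $R$ generated by the $X^b$ with $b\preceq a$ and with $b\prec a$ respectively.

\begin{proposition}\label{prop:upper}
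Multiplication by $X^a$ induces a surjection $C_a\to F_a/F_{\prec a}$.
\end{proposition}

\begin{proof}
The $p_s$ vanish in $R$, so we must show that $X^ag_{a,i}\in F_{\prec a}$. Suppose first that $a_i>0$. Put
\[
 T=\{j:a_j\geq0\},\qquad Y=\prod_{j\notin T}y_j^{-a_j}.
\]
By \eqref{eq:signs}, the polynomial $g_{a,i}$ does not change when $a$ and $c$ are restricted to $T$. Apply Proposition~\ref{prop:key} to the variables indexed by $T$, and multiply by $Y$. For $r\geq1$, the relations $x_jy_j=0$ give
\[
 Y\sum_{j\in T}x_j^rz_j^s=Y\sum_{j=1}^nx_j^rz_j^s\in J_n.
\]
Each remaining term lies in $X^b\C[\bz]$, where $b$ agrees with $a$ outside $T$ and $b|_T\prec a|_T$. Since $E$ is a sum over the indices, $b\prec a$.

If $a_i<0$, exchange $x$ with $y$ and $(a,c)$ with $(-a,-c)$. This is allowed because Proposition~\ref{prop:key} holds for every choice of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
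Proposition~\ref{prop:upper} and \eqref{eq:total} give $\dim R\leq n^n$. For finite $m$, Proposition~\ref{prop:lower} and Lemma~\ref{lem:degen} give $n^n\leq\dim R_n(m)\leq\dim R$. Hence both maps in \eqref{eq:chain} are isomorphisms, and (F1) finishes the proof.
\end{proof}

Since equality holds throughout, we also obtain the following.

\begin{corollary}\label{cor:pieces}
For every $a\in\Z^n$ we have $F_a/F_{\prec a}\simeq C_a$. For finite $m$ we have $\gr R_n(m)\simeq R_n(\infty)$ as algebras with $S_n$-action.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Choose $c_1<\dots<c_n$ and fix $\mu\in\N^N$ with sum $n$. Call $a\in\Z^n$ \emph{sorted} if it increases weakly on each block of $S_\mu$. Every $S_\mu$-orbit contains one sorted element, and that element is the largest in the orbit for $\prec$. For sorted $a$, let $H_a\subset S_\mu$ be its stabilizer, and let $\bar C_a$ be the image of $\C[\bz]^{H_a}$ in $C_a$.

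If $g\in\C[\bz]^{H_a}$, then $\sum_{\tau\in S_\mu/H_a}\tau(X^ag)$ lies in $R^{S_\mu}\cap F_a$, and its class in $F_a/F_{\prec a}\simeq C_a$ is $g$. So the associated graded space of $R^{S_\mu}$ contains $\bigoplus_{a\text{ sorted}}X^a\bar C_a$. By (F3), $C_a$ is generated over $\bar C_a$ by $\#H_a$ elements. With Theorem~\ref{thm:main} and Lemma~\ref{lem:count}, this gives
\begin{equation}\label{eq:squeeze}
 \prod_{b=0}^{N-1}\binom n{\mu_b}=\dim R^{S_\mu}\geq\sum_{a\text{ sorted}}\dim\bar C_a
 \geq\sum_{a\text{ sorted}}\frac{\#P_a}{\#H_a}.
\end{equation}

Consider the $f\in\Omega$ that are injective on each block. They form $\prod_b\binom n{\mu_b}$ free $S_\mu$-orbits. For such $f$, the order of the numbers $f_j-c_j$ depends only on the values $f_j$ and on the blocks containing the indices. So the map $f\mapsto(a,\sigma)$ of Lemma~\ref{lem:count} is $S_\mu$-equivariant on these $f$. Each orbit thus determines a sorted $a$ and supplies $\#H_a$ elements of $P_a$. Hence the last sum in \eqref{eq:squeeze} is at least $\prod_b\binom n{\mu_b}$, and both inequalities are equalities.

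For sorted $a$, let $k_{rN+b}$ be the number of indices $j$ in the block $b$ with $a_j=r$. Then $H_a\simeq\prod_pS_{k_p}$. By the equalities just proved and (F3),
\[
 \gr R^{S_\mu}=\bigoplus_{a\text{ sorted}}X^a\bar C_a,\qquad
 \Hilb(\bar C_a)=\frac{\Hilb(C_a)}{\prod_p[k_p]!}.
\]
It remains to compute the $w_i$. Let $i$ be counted by $k_p$, with $p\geq N$. Then
\[
 N_i=\{j<i:a_j=a_i\}\cup\{j>i:a_j=a_i-1\},
\]
and the second set does not meet the block of $i$ because $a$ is sorted. As $i$ runs over these $k_p$ indices, $w_i$ therefore takes the values $d,d+1,\dots,d+k_p-1$, where $d=k_{p-1}+\dots+k_{p-N+1}$. For $p<0$ the same holds with $d=k_{p+1}+\dots+k_{p+N-1}$. Also $k(a)=k_0+\dots+k_{N-1}$, and $\xi^\mu$ times the weight of $X^a$ is $\prod_p\xi_p^{k_p}$. Proposition~\ref{prop:ci} now shows that $a$ contributes the term $(k_p)$ of \eqref{eq:char}. Each family $(k_p)$ arises from exactly one pair $(\mu,a)$.
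\end{proof}

For finite $m$, the algebra $A(m)$ is bigraded, with $x$, $y$, $z$ of weights $t_1^m$, $t_2^m$, $t_1t_2$. By Corollary~\ref{cor:pieces}, substituting these weights for $t$, $u$, $q$ in \eqref{eq:char} gives the bigraded Frobenius series of $R_n(m)$.

We now return to the curve.

\begin{corollary}\label{cor:node}
For $A=\C[x,y]/(xy)$, the bigraded Frobenius series of $A^{\otimes n}_{S_n}$ is
\[
 \sum_{0\leq b_1,\dots,b_n<N}\xi_{b_1}\cdots\xi_{b_n}
 \sum_{j=0}^{e}u^{d_1+\dots+d_j}\,t^{(n-d_{j+1})+\dots+(n-d_e)},
\]
where $d_1<\dots<d_e$ are the positions $d$ with $b_d>b_{d+1}$. At $t=u=1$ this is \eqref{eq:ku}.
\end{corollary}

\begin{proof}
The algebra is $R/\langle z_1,\dots,z_n\rangle$, so we put $q=0$ in \eqref{eq:char}. List each $p$ exactly $k_p$ times, in increasing order. The product of brackets becomes $1$ if consecutive entries of the list differ by less than $N$ and some entry lies in $\{0,\dots,N-1\}$. Otherwise it becomes $0$.

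Let $b_1,\dots,b_n$ be the residues of such a list modulo $N$. Along the list, $\lfloor p/N\rfloor$ rises by one at the positions $d_1,\dots,d_e$ and is constant elsewhere. So the list amounts to an arbitrary word $b_1\cdots b_n$, together with a choice of the one of its $e+1$ runs on which $\lfloor p/N\rfloor=0$. This gives the formula. At $t=u=1$ each word is counted $1+e$ times, and the total is
\[
 \Bigl(\sum_b\xi_b\Bigr)^n+(n-1)\Bigl(\sum_{b>b'}\xi_b\xi_{b'}\Bigr)\Bigl(\sum_b\xi_b\Bigr)^{n-2}.
\]
This is the Frobenius series of the right side of \eqref{eq:ku}.
\end{proof}

\section{The local Weyl module at a surface double point}\label{sec:weyl}

Write $\Slr=\mathfrak n_+\oplus\mathfrak h\oplus\mathfrak n_-$, and let $\lambda$ be a dominant integral weight. Consider the $\Slr$-integrable $(\Slr\otimes A)$-modules generated by a vector that is killed by $\mathfrak n_+\otimes A$ and on which $h\otimes P$ acts by $\lambda(h)P(0)$, for $h\in\mathfrak h$ and $P\in A$. The local Weyl module $W_M(\{0\}_\lambda)$ is the largest of them (\cite{CP,FL}).

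\begin{theorem}[\cite{FL}]\label{thm:FL}
For any affine variety $M$ with coordinate ring $A$ and marked point $0$, the $\Slr$-module $W_M(\{0\}_{n\omega_1})$ is isomorphic to $(V_{r+1}^{\otimes n}\otimes A^{\otimes n}_{S_n})^{S_n}$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
By Theorems~\ref{thm:FL} and~\ref{thm:main},
\[
 W_M(\{0\}_{n\omega_1})\simeq
 \bigl((V_{r+1}\otimes\C^n)^{\otimes n}\otimes L_{(1^n)}\bigr)^{S_n}
 =\wedge^n(V_{r+1}\otimes\C^n).\qedhere
\]
\end{proof}

\begin{corollary}
For $M=\operatorname{Spec}A(m)$ with $2\leq m\leq\infty$, we have
\[
 \dim W_M(\{0\}_{n\omega_1})=\binom{n(r+1)}{n}.
\]
\end{corollary}

\section{The determinant component in type $B$}\label{sec:B}

The Weyl group of type $B_n$ acts on $\C[\alpha,\beta]^{\otimes n}$ by permuting the factors and by the sign changes $(\alpha_i,\beta_i)\mapsto(-\alpha_i,-\beta_i)$. Let $D(B_n)$ be the quotient by the invariants without constant term. The even part of $\C[\alpha,\beta]$ is $A(2)$, with $x=\alpha^2$, $y=\beta^2$ and $z=\alpha\beta$. Let $O$ be the odd part. The determinant component of $D(B_n)$ is then the $S_n$-alternating part of $O^{\otimes n}/J_nO^{\otimes n}$.

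\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \cite{Go}, $D(B_n)$ has a quotient isomorphic to the permutation module on $(\Z/(2n+1))^n$ tensored with the determinant. This set has $\binom{2n}n$ orbits, which gives the lower bound.

For the upper bound, filter $O$ by the degree in $x$ and $y$, with the generators $\alpha$ and $\beta$ in degree $0$. Since $y\alpha=z\beta$ and $x\beta=z\alpha$, we get $\gr O=\C[x,z]\alpha\oplus\C[y,z]\beta$, where $y$ kills the first summand and $x$ kills the second. As in Lemma~\ref{lem:degen}, the $S_n$-module $O^{\otimes n}/J_nO^{\otimes n}$ is a quotient of $\bigoplus_{l=0}^n\Ind_{G_l}^{S_n}M_l$. Here $G_l=S_l\times S_{n-l}$, and $M_l$ is the quotient of $\C[x_1,\dots,x_l,y_{l+1},\dots,y_n][\bz]$ by the $p_s$ with $s\geq1$ and by
\[
 \sum_{j\leq l}x_j^rz_j^s,\qquad\sum_{j>l}y_j^rz_j^s\qquad(r\geq1,\ s\geq0).
\]
We bound the dimension of the $G_l$-alternating part of $M_l$.

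For $a=(a',a'')\in\N^l\times\N^{n-l}$, form the polynomials $g_{a',i}$ and $g_{a'',i}$ separately on the two sets of indices. Let $I$ be the ideal generated by them and by $p_1,\dots,p_{k(a)}$. The proof of Proposition~\ref{prop:ci} applies unchanged and gives $\dim\C[\bz]/I=k(a)!\prod w_i$.

The alternating part of $M_l$ is spanned by the antisymmetrizations of the elements $x^{a'}y^{a''}g$, where $a$ is the smallest element of its $G_l$-orbit and $g\in\C[\bz]$ is alternating for the stabilizer $H$ of $a$. If $g\in I$, Proposition~\ref{prop:key} expresses this antisymmetrization through those with smaller $a$. So $a$ contributes at most the dimension of the image of the $H$-alternating polynomials in $\C[\bz]/I$.

Let $k'_r$ and $k''_r$ count the entries equal to $r$ in $a'$ and $a''$. By minimality, $a'_i>a'_j$ implies $c_i<c_j$. So if $a'_i=r>0$, then $N_i$ consists of all $j$ with $a'_j=r-1$, together with the $j$ of smaller height with $a'_j=r$. Hence these $w_i$ are $k'_{r-1},\dots,k'_{r-1}+k'_r-1$. Moreover $g_{a',i}=\sum_{a'_j\geq r}\phi_i(z_j)$ is a $\C[\bz]$-combination of the $H$-invariants
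\[
 \sum_{j:\,a'_j\geq r}z_j^d\prod_{j':\,a'_{j'}=r-1}(z_j-z_{j'})\qquad(d\geq0).
\]
These lie in $I$ by Lemma~\ref{lem:multiples}, applied to the index of least height with entry $r$. The same holds for $a''$. Thus $I$ is generated by $H$-invariants, and by (F3) the quotient $\C[\bz]/I$ is a multiple of the regular representation of $H$. The contribution of $a$ is therefore at most
\[
 \frac{\dim\C[\bz]/I}{\#H}=\binom{k'_0+k''_0}{k'_0}
 \prod_{r\geq1}\binom{k'_{r-1}+k'_r-1}{k'_r}\binom{k''_{r-1}+k''_r-1}{k''_r}.
\]

This number counts the sequences of plane rooted trees, each coloured black or white, with $k'_r$ black and $k''_r$ white vertices at depth $r$. Plane rooted trees have the generating function $T(s)=(1-\sqrt{1-4s})/2$. The sum over all $l$ and $a$ is thus the coefficient of $s^n$ in $1/(1-2T(s))=(1-4s)^{-1/2}$, which is $\binom{2n}n$.
\end{proof}

As a check, recall that $\dim D(B_4)=9^4+1$ (\cite{H1}). The extra dimension can be located directly. The module $S^4(O)$ over the invariants needs five generators in degree $4$. It needs another in bidegree $(3,3)$, where it has dimension $4$ and only three products are available. Gordon's quotient contains the corresponding character five times. This character is nontrivial on the sign changes and is not the determinant, in agreement with Theorems~\ref{thm:main} and~\ref{thm:B}.

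\end{document}
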